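\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}
\newenvironment{subproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Acyclic and star colourings with large defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vertex colouring is \emph{$t$-improper} if each vertex shares its colour with at most $t$ neighbours, and \emph{acyclic} if the edges joining any two colour classes form a forest. Let $\chi_a^t(d)$ be the number of colours needed for an acyclic $t$-improper colouring of every graph of maximum degree $d$. It is known that $\chi_a^t(d)=O(d(d-t+\ln d))$ and that $\chi_a^t(d)=O(d^{4/3})$, but the known lower bounds fall short by a factor as large as $d^{1/3}$. We prove that the first bound is tight whenever $1\le d-t\le (d/\ln d)^{1/3}$, and that $\chi_a^t(d)=\Omega(d^{4/3}/(\ln d)^{1/3})$ for all smaller $t$. The lower bound of Alon, McDiarmid and Reed for proper colourings therefore survives a defect of $d-d^{1/3}$. We obtain the corresponding results for star colourings and frugal colourings. In particular, the largest acyclic dominating number of a $d$-regular graph is $\Theta(d\ln d)$. The proofs rest on a graph with $\Theta(d^2)$ vertices in which every acyclic colouring with few colours is almost constant.
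\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K$-colouring} of a graph is an arbitrary map from its vertices to a set of $K$ colours. A path or a cycle is \emph{alternating} if its vertices receive two distinct colours in turn. A colouring is \emph{acyclic} if it has no alternating cycle, and it is a \emph{star colouring} if it has no alternating path on four vertices. It is \emph{$t$-improper}, or has \emph{defect} $t$, if no vertex has more than $t$ neighbours of its own colour. We write $\chi_a^t(d)$ for the least $K$ such that all graphs of maximum degree at most $d$ have an acyclic $t$-improper $K$-colouring, and $\chi_s^t(d)$ for its analogue with star colourings.

The case $t=0$ is that of proper colourings, where the notion goes back to Gr\"unbaum~\cite{Gru}. Alon, McDiarmid and Reed~\cite{AMR} and Fertin, Raspaud and Reed~\cite{FRR} proved, respectively, that
\begin{equation}\label{eq:proper}
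\Omega\left(\frac{d^{4/3}}{(\ln d)^{1/3}}\right)\le \chi_a^0(d)\le O(d^{4/3})
\quad\text{and}\quad
\Omega\left(\frac{d^{3/2}}{(\ln d)^{1/2}}\right)\le \chi_s^0(d)\le O(d^{3/2}).
\end{equation}
When $t=d$, a single colour suffices. The problem is to describe the transition between these two extremes.

Acyclic improper colourings were introduced by Boiron, Sopena and Vignal~\cite{BSV}, and their study for large $d$ was started by Addario-Berry, Esperet, Kang, McDiarmid and Pinlou~\cite{AEKMP}. Put $s=d-t$. For $s$ at least a suitable multiple of $\sqrt{d\ln d}$, the latter authors showed that $\chi_a^t(d)=\Omega(s^{4/3}/(\ln d)^{1/3})$ and $\chi_s^t(d)=\Omega(s^{3/2}/(\ln d)^{1/2})$. They also proved that $\chi_a^{d-1}(d)=\Omega(d^{2/3})$.

Addario-Berry, Kang and M\"uller~\cite{AKM} studied \emph{dominating} colourings, in which every vertex has a neighbour of another colour. The least number of colours in an acyclic dominating colouring of a graph is its \emph{acyclic dominating number}. For a $d$-regular graph, dominating means $(d-1)$-improper, and their bounds are $\Omega(d)$ and $O(d\ln d)$. For general $t$, the known upper bound is
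\begin{equation}\label{eq:upper}
\chi_a^t(d)\le\chi_s^t(d)=O\big(d(d-t+\ln d)\big);
\end{equation}
see~\cite{AEKMP,AKM,KM}. These works left the order of magnitude open. The gap is a factor $\ln d$ when $s=1$, and it grows to a factor $d^{1/3}$ for acyclic colourings with $d^{1/3}\le s\le d^{3/4}$.

We show that \eqref{eq:upper} is tight until it reaches the lower bounds in \eqref{eq:proper}.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently large $d$ and all integers $0\le t<d$,
\begin{align*}
\chi_a^t(d)&\ge c\,\min\left\{d(d-t+\ln d),\ \frac{d^{4/3}}{(\ln d)^{1/3}}\right\},\\
\chi_s^t(d)&\ge c\,\min\left\{d(d-t+\ln d),\ \frac{d^{3/2}}{(\ln d)^{1/2}}\right\}.
\end{align*}
Both bounds are witnessed by bipartite graphs.
\end{thm}

Together with \eqref{eq:proper} and \eqref{eq:upper}, this gives the following picture.
\begin{enumerate}[label=(\roman*)]
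\item If $1\le d-t\le(d/\ln d)^{1/3}$, then $\chi_a^t(d)=\Theta(d(d-t+\ln d))$.
\item If $1\le d-t\le(d/\ln d)^{1/2}$, then $\chi_s^t(d)=\Theta(d(d-t+\ln d))$.
\item For smaller $t$, the bounds \eqref{eq:proper} hold for $\chi_a^t(d)$ and $\chi_s^t(d)$ respectively. We do not close the logarithmic gaps inherited from the case $t=0$.
\item The largest acyclic dominating number of a $d$-regular graph is $\Theta(d\ln d)$.
\end{enumerate}

Regularity matters in the last item.

\begin{thm}\label{thm:irregular}
For all sufficiently large $d$, some bipartite graph of maximum degree at most $d$ with no isolated vertex has acyclic dominating number $\Omega(d^{4/3}/(\ln d)^{1/3})$.
\end{thm}

Thus the bound $O(d\ln d)$ of~\cite{AKM} must be read with a condition such as regularity, since a bound on the maximum degree is not enough. A proper colouring of a graph without isolated vertices is dominating, so the exponent $4/3$ in Theorem~\ref{thm:irregular} is optimal by \eqref{eq:proper}.

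\subsection{Notation and terminology}
Graphs are finite and have no loops or parallel edges. When graphs are superposed, a repeated edge is kept once. We denote by $P_4$ and $C_4$ the path and the cycle on four vertices. A colour \emph{misses} a vertex if that vertex has a different colour. A \emph{pair} is a set of two vertices, and it is \emph{monochromatic} if both have the same colour. For $m\in\{3,4\}$ we put
\[ f_m(d)=\left(\frac{d^m}{\ln d}\right)^{1/(m-1)}, \]
so that $f_4$ and $f_3$ are the two lower bounds in \eqref{eq:proper}.

Following Kang and M\"uller~\cite{KM}, a possibly improper colouring is \emph{$t$-frugal} if no colour occurs more than $t$ times in any neighbourhood. Replacing ``$t$-improper'' by ``$t$-frugal'' in the definitions of $\chi_a^t(d)$ and $\chi_s^t(d)$ gives $\varphi_a^t(d)$ and $\varphi_s^t(d)$. Every $t$-frugal colouring is $t$-improper, and every star colouring is acyclic. All four properties pass to subgraphs. Since a graph of maximum degree at most $d$ is a subgraph of a $d$-regular graph, the four parameters are attained on $d$-regular graphs.

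We use Bertrand's postulate, and the Chernoff bounds $\mathbb P[X>2\mu]\le e^{-\mu/3}$ and $\mathbb P[X<\mu/2]\le e^{-\mu/8}$ for a binomial variable $X$ of mean $\mu$. All implicit constants are absolute, and $d$ is assumed to be sufficiently large throughout.

\subsection{Organisation of the paper}
Table~\ref{tab:bounds} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llccc}
\toprule
 & Range of $s=d-t$ & Earlier lower bound & Theorem~\ref{thm:main} & Upper bound\\
\midrule
$\chi_a^t(d)$ & $1\le s\le (d/\ln d)^{1/3}$ & $d$ & $d(s+\ln d)$ & $d(s+\ln d)$\\
$\chi_a^t(d)$ & $s\ge (d/\ln d)^{1/3}$ & $d+s^{4/3}/(\ln d)^{1/3}$ & $d^{4/3}/(\ln d)^{1/3}$ & $d^{4/3}$\\
$\chi_s^t(d)$ & $1\le s\le (d/\ln d)^{1/2}$ & $d$ & $d(s+\ln d)$ & $d(s+\ln d)$\\
$\chi_s^t(d)$ & $s\ge (d/\ln d)^{1/2}$ & $d+s^{3/2}/(\ln d)^{1/2}$ & $d^{3/2}/(\ln d)^{1/2}$ & $d^{3/2}$\\
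\bottomrule
\end{tabular}
\medskip
\caption{Bounds for improper colourings, up to constant factors.}
\label{tab:bounds}
\end{table}

Section~\ref{sec:framework} contains our main tool, a graph of order $\Theta(d^2)$ in which every acyclic $K$-colouring is constant outside $4K$ vertices, provided that $K$ is not too large. In Section~\ref{sec:upper} we recall the proof of \eqref{eq:upper}. In Section~\ref{sec:lower} we extend our graph so that the defect condition requires many exceptional vertices, and deduce Theorems~\ref{thm:main} and~\ref{thm:irregular}. Section~\ref{sec:conclusion} lists some remaining questions.

\section{The rigidity theorem}\label{sec:framework}

No condition on the defect is imposed in this section. We shall twice use the following fact, obtained by pairing up the vertices of each colour class.

\begin{obs}\label{obs:pairs}
A set of $z$ vertices that receives at most $K$ colours contains at least $(z-K)/2$ disjoint monochromatic pairs.
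\end{obs}

Our main technical result is as follows.

\begin{thm}\label{thm:rigid}
Let $H\in\{P_4,C_4\}$ and $m=|E(H)|$. For all sufficiently large $d$, there is a bipartite graph $R$ with parts $A$ and $B$ of the same size $n$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $(d/500)^2\le n\le d^2$, and all degrees of $R$ lie between $1$ and $d/2$.
\item If $K\le 10^{-6}f_m(d)$, then in every $K$-colouring of $R$ with no alternating $H$, some colour misses at most $2K$ vertices of each part.
\end{enumerate}
\end{thm}

The graph $R$ is a union of three layers. The first consists of small overlapping random graphs, and forces one colour onto most of the vertices. The other two are made of projective planes. They bring the number of exceptions in each part down to $O(K(\ln d)^4)$, and then to $2K$.

\subsection{Forcing a majority colour}

The union bound in the next proof is that of Alon, McDiarmid and Reed~\cite{AMR}. It was adapted to star colourings in~\cite{FRR}, to improper colourings in~\cite{AEKMP}, and to random bipartite graphs by Chuet, Cohen and Pirot~\cite{CCP}.

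\begin{lemma}\label{lem:core}
Let $H\in\{P_4,C_4\}$ and $m=|E(H)|$, and let $h$ be a sufficiently large integer. There is a bipartite graph $Q$ with parts of size $100h$ and maximum degree at most $200\big(5h^{m-1}\ln(100h)\big)^{1/m}$ with the following property. In every colouring of $Q$ with at most $h$ colours and no alternating $H$, some colour misses fewer than $3h$ vertices of each part.
\end{lemma}

\begin{proof}
Put $N=100h$ and $p=(5\ln N/h)^{1/m}<1$. Take disjoint sets $X$ and $Y$ of size $N$, and include each edge between them independently with probability $p$.

\begin{claim}\label{claim:core}
With positive probability, all degrees are at most $2Np$ and the following holds. Given any $h$ disjoint pairs in $X$ and any $h$ disjoint pairs in $Y$, one pair from each family form the two sides of a copy of $H$.
\end{claim}

\begin{subproof}
Since $Np\ge h^{2/3}$, the degree condition fails with probability at most $2Ne^{-Np/3}=o(1)$. Now fix two families of pairs. For each of the $h^2$ ways to select one pair from each, specify a copy of $H$ with these sides. These copies are edge-disjoint, so they appear independently, each with probability $p^m$. There are at most $N^{4h}$ choices for the two families. The second condition therefore fails with probability at most
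\[ N^{4h}(1-p^m)^{h^2}\le\exp(4h\ln N-5h\ln N)=o(1).\qedhere \]
\end{subproof}

Let $Q$ be as in Claim~\ref{claim:core}, and note that $2Np$ is the required degree bound. Consider a colouring of $Q$ with at most $h$ colours and no alternating $H$. For a set $S$ of colours, let $x(S)$ and $y(S)$ count the vertices of $X$ and of $Y$ whose colour is in $S$.

Suppose that $x(S)\ge3h$ and $y(S)\le N-3h$. Observation~\ref{obs:pairs} gives $h$ disjoint monochromatic pairs in $X$ with colours in $S$, and $h$ such pairs in $Y$ with colours outside $S$. Claim~\ref{claim:core} then gives an alternating $H$, a contradiction. Hence $x(S)\ge3h$ implies $y(S)>N-3h$. By symmetry, $y(S)\ge3h$ implies $x(S)>N-3h$. Consequently,
\begin{equation}\label{eq:jump}
x(S)\ge3h\quad\Longrightarrow\quad \min\{x(S),y(S)\}>N-3h.
\end{equation}
Choose $S$ inclusion-minimal with $x(S)\ge3h$, and let $\alpha\in S$. Then
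\[ x(\{\alpha\})=x(S)-x(S\setminus\{\alpha\})>N-6h\ge3h. \]
Applying \eqref{eq:jump} to $\{\alpha\}$ completes the proof.
\end{proof}

\subsection{Reducing the number of exceptions}

Once a colour $\alpha$ is prevalent, a monochromatic pair of another colour can have only one common neighbour coloured $\alpha$. Its other common neighbours are further exceptions. We build a graph in which this makes the exceptions multiply, unless they are very few. The construction superposes random copies of a fixed graph, a device familiar from the work of Alon and R\"odl~\cite{AR} in Ramsey theory.

\begin{lemma}\label{lem:planes}
Let $q$ be a prime, let $n=q^2+q+1$, and let $j\ge1$ be an integer. There is a bipartite graph $L(q,j)$ with parts of size $n$ and all degrees between $1$ and $j(q+1)$ with the following property. Suppose that a $K$-colouring of $L(q,j)$ has no alternating $C_4$, and that a colour $\alpha$ misses at most $\frac15n^{1-8/j}$ vertices of each part. Then $\alpha$ misses at most $2K$ vertices of each part.
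\end{lemma}

\begin{proof}
Take disjoint sets $X$ and $Y$ of size $n$. Identify $X$ with the points and $Y$ with the lines of a projective plane of order $q$, using two independent uniformly random bijections, and join incident vertices. Let $L(q,j)$ be the union of $j$ independent graphs of this kind. The degree bounds always hold.

\begin{claim}\label{claim:planes}
With positive probability, the following holds for every integer $1\le k\le\frac1{10}n^{1-8/j}$. Given any $k$ disjoint pairs in the same part, more than $5k$ vertices are a common neighbour of at least one of these pairs.
\end{claim}

\begin{subproof}
Fix $k$ disjoint pairs in $X$ and a set $W\subseteq Y$ of size $5k$. Consider one of the $j$ planes, and condition on its bijection from $Y$ to the lines. The $n$ lines partition the pairs of points into classes of equal size, so exactly $\frac{5k}{n}\binom n2$ pairs of points lie on a line of $W$.

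Reveal the images of our pairs one after another. When $i<k$ of them have been revealed, the next is uniform among $\binom{n-2i}2$ pairs of points. As $2k\le n/5$, this number is at least $\frac12\binom n2$. The next pair thus lies on a line of $W$ with conditional probability at most $10k/n$. The probability that this happens for all $k$ pairs in all $j$ planes is at most
\[ (10k/n)^{jk}\le n^{-8k}. \]
By duality, the same estimate holds with $X$ and $Y$ exchanged. There are at most $n^{2k}$ choices for the pairs and $n^{5k}$ for $W$. Since $n\ge7$, the claimed property fails with probability at most
\[ 2\sum_{k\ge1}n^{7k}n^{-8k}=\frac2{n-1}<1.\qedhere \]
\end{subproof}

Fix an outcome that satisfies Claim~\ref{claim:planes}, and a colouring as in the statement. Let $z$ be the larger of the numbers of vertices that $\alpha$ misses in $X$ and in $Y$. By symmetry we may assume that it is attained in $X$. Suppose that $z>2K$.

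Take a largest family of disjoint monochromatic pairs among these $z$ vertices, and let $k$ be its size. By Observation~\ref{obs:pairs},
\[ \frac z4<\frac{z-K}2\le k\le\frac z2\le\frac1{10}n^{1-8/j}. \]
Each pair has at most one common neighbour coloured $\alpha$, because two would form an alternating $C_4$ with it. Moreover, at most $z$ vertices of $Y$ are not coloured $\alpha$. The pairs therefore have at most $k+z<5k$ common neighbours in total, contrary to Claim~\ref{claim:planes}.
\end{proof}

\subsection{Assembling the layers}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Choose primes $q$ and $q'$ with
\[ \frac d{500}\le q\le\frac d{250},\qquad \frac d{(\ln d)^2}\le q'\le\frac{2d}{(\ln d)^2}, \]
and put
\[ n=q^2+q+1,\qquad n'=q'^2+q'+1,\qquad j'=\ceil{8\ln n'},\qquad h=\floor{10^{-6}f_m(d)}. \]
Since $h\le d^{3/2}$, we have $300h\le n'\le n\le d^2$.

Let $A=\{a_0,\dots,a_{n-1}\}$ and $B=\{b_0,\dots,b_{n-1}\}$. To \emph{place} a bipartite graph on an integer interval $I\subseteq[0,n)$ is to add a copy of it with parts $\{a_i:i\in I\}$ and $\{b_i:i\in I\}$. Let $R$ be the union of the following layers.
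\begin{enumerate}[label=(\arabic*)]
\item Place the graph $Q$ of Lemma~\ref{lem:core} on each interval $[50hi,50hi+100h)$, with $i$ an integer, that is contained in $[0,n)$. Place it also on $[n-100h,n)$.
\item Cover $[0,n)$ by $\ceil{n/n'}$ subintervals of length $n'$, so that each index is covered at most twice. Place $L(q',j')$ on each of them.
\item Place $L(q,40)$ on $[0,n)$.
\end{enumerate}

A vertex lies in at most three copies of $Q$, and $\ln(100h)\le2\ln d$. Its degree in the first layer is therefore at most
\[ 600\big(10h^{m-1}\ln d\big)^{1/m}\le600\cdot10^{(7-6m)/m}\,d\le 600\cdot10^{-11/3}\,d<\frac d6. \]
Its degree in the second layer is at most $2j'(q'+1)=O(d/\ln d)$, which is below $d/6$. Its degree in the third lies between $1$ and $40(q+1)\le d/6$. This proves (a).

For (b), consider a $K$-colouring with no alternating $H$, where $K\le h$. For either choice of $H$, it has no alternating $C_4$.

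By Lemma~\ref{lem:core}, each copy of $Q$ has a colour that misses fewer than $3h$ vertices of each of its parts. Order the copies from left to right. Two consecutive copies share at least $50h>6h$ vertices of $A$, so this colour is the same for all copies. Call it $\alpha$.

Every subinterval of $[0,n)$ of length at most $50h$ is contained in an interval of the first layer. So in each part of a copy of $L(q',j')$, the number of vertices missed by $\alpha$ is at most
\[ 3h\ceil{\frac{n'}{50h}}\le\frac{3n'}{50}+3h\le\frac{7n'}{100}<\frac{n'}{5e}\le\frac15(n')^{1-8/j'}. \]
By Lemma~\ref{lem:planes}, that number is in fact at most $2K$. Summing over the second layer, we find that $\alpha$ misses at most
\[ 2K\ceil{n/n'}=O\big(d^{3/2}(\ln d)^4\big) \]
vertices in each of $A$ and $B$. This is less than $\frac15n^{1-8/40}=\Theta(d^{8/5})$. Applying Lemma~\ref{lem:planes} to the third layer gives (b).
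\end{proof}

\section{A general upper bound}\label{sec:upper}

The next bound is not new; see~\cite{AEKMP,AKM,KM}. Its proof is short, and we give it so that the tightness of Theorem~\ref{thm:main} can be checked here.

\begin{prop}\label{prop:upper}
For $1\le t<d$, we have $\varphi_s^t(d)=O(d(d-t+\ln d))$.
\end{prop}

\begin{proof}
Let $G$ be $d$-regular, and put $s=d-t$ and $\mu=2s+40\ln d$. We first find a set $D$ in which every vertex of $G$ has between $s$ and $2\mu$ neighbours. If $\mu\ge d$, take $D=V(G)$. Otherwise put each vertex in $D$ independently with probability $\mu/d$. The requirement fails at a given vertex with probability at most $2e^{-\mu/8}\le2d^{-5}$. This event is mutually independent of all but at most $d^2$ of the others, so the Lov\'asz Local Lemma provides $D$.

Colour $D$ greedily with at most $2\mu(d+1)+1$ colours, so that vertices at distance at most two in $G$ get different colours. Give one further colour to all the remaining vertices. In any neighbourhood, this last colour occurs at most $d-s=t$ times and every other colour at most once. An alternating $P_4$ would repeat both of its colours within distance two, so there is none.
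\end{proof}

\section{Lower bounds and their consequences}\label{sec:lower}

Each graph in this section contains the graph $R$ of Theorem~\ref{thm:rigid}. Whenever part (b) of that theorem applies to a $K$-colouring, we let $\alpha$ be the colour it provides and $Z$ the set of vertices of $A$ missed by $\alpha$. Thus $|Z|\le2K$.

\subsection{The linear term}

\begin{prop}\label{prop:linear}
Let $H\in\{P_4,C_4\}$ and $m=|E(H)|$. There is a bipartite graph of maximum degree $d$ for which, whenever $0\le t<d$, every $t$-improper colouring with no alternating $H$ uses at least $10^{-7}\min\{d(d-t),f_m(d)\}$ colours.
\end{prop}

\begin{proof}
Start from $R$, and fix $B'\subseteq B$ of size $\floor{n/4}$. Add edges between $A$ and $B'$ one at a time, keeping all degrees at most $d$, until every vertex of $B'$ has degree $d$. This process cannot get stuck. Indeed, at most $nd/4$ edges are added, and a vertex of $A$ needs at least $d/2$ of them to reach degree $d$. So at least $n/2>d$ vertices of $A$ have degree below $d$ at every stage.

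Consider a $t$-improper $K$-colouring with no alternating $H$. We may assume that $K\le10^{-6}f_m(d)$. At least $|B'|-2K\ge n/6$ vertices of $B'$ are coloured $\alpha$, and each of them has at least $d-t$ neighbours in $Z$. Counting the edges at $Z$ gives $n(d-t)/6\le2Kd$. Hence
\[ K\ge\frac{n(d-t)}{12d}\ge\frac{d(d-t)}{3\cdot10^6}.\qedhere \]
\end{proof}

\subsection{The logarithmic term}

For $t=d-1$ we need a vertex of degree $d$ that is coloured $\alpha$ and has no neighbour in $Z$. The vertices of $B$ cannot serve, because the points of a single line of the third layer already dominate all of them. We therefore add new vertices, and control their colours by a second application of Theorem~\ref{thm:rigid} with a much smaller degree. Their remaining edges follow the set system of the standard integrality gap example for set cover (see~\cite[Chapter~13]{Vaz}).

\begin{prop}\label{prop:log}
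There is a bipartite graph of maximum degree $d$ for which every acyclic $(d-1)$-improper colouring uses more than $10^{-8}d\ln d$ colours.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:rigid} with $H=C_4$ to obtain $R$. Apply it again with $d_0=\ceil{d^{4/5}}$ in place of $d$, to obtain a graph $R_0$ with parts of size $n_0=\Theta(d^{8/5})$. Add to $R$ a total of $\floor{n/n_0}$ pairwise disjoint copies of $R_0$. The first part of each copy is a subset of $A$, and its second part consists of new vertices. The set $T$ of new vertices has size at least $n/2$.

Let $r$ be the integer with $d/4<2^r\le d/2$, and let $w=\ceil{2d/2^r}$, so that $2d\le2^rw\le3d$. Choose
\[ b=\floor{\frac n{3d}}\ge10^{-6}d \]
disjoint sets $A_1,\dots,A_b\subseteq A$ of size $2^rw$. Label the vertices of each $A_i$ with the vectors of $\mathbb F_2^r$, using each vector $w$ times. Since $b2^r\le n/6$, we may choose distinct vertices $u_{i,y}\in T$ for all $1\le i\le b$ and all nonzero $y\in\mathbb F_2^r$.

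Exactly $2^{r-1}w\ge d$ vertices of $A_i$ have a label $x$ with $x\cdot y=1$. Add edges from $u_{i,y}$ to such vertices until its degree is exactly $d$. A vertex of $A$ receives at most $2^{r-1}\le d/4$ of these edges, so its total degree is at most $d/2+d_0/2+d/4\le d$. The resulting graph has maximum degree $d$ and is bipartite, with parts $A$ and $B\cup T$.

Consider an acyclic $K$-colouring with $K\le10^{-8}d\ln d$. As $f_4(d_0)=d^{16/15-o(1)}$, Theorem~\ref{thm:rigid}(b) applies to $R$ and to every copy of $R_0$. Call a vertex of $T$ \emph{spoilt} if it is not coloured $\alpha$, or if an edge of its copy of $R_0$ joins it to $Z$.

\begin{claim}\label{claim:spoilt}
There are $O(d^{9/5}\ln d)$ spoilt vertices.
\end{claim}

\begin{subproof}
In each copy of $R_0$, some colour misses at most $2K$ vertices of each part. This colour is $\alpha$, because $\alpha$ also misses at most $2K$ vertices of the first part, and $n_0>4K$. So $\alpha$ misses at most $2Kn/n_0=O(d^{7/5}\ln d)$ vertices of $T$. Each vertex of $Z$ lies in at most one copy, where its degree is at most $d_0/2$. This accounts for at most $Kd_0=O(d^{9/5}\ln d)$ further spoilt vertices.
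\end{subproof}

Since $|Z|\le2K$, at least $b/2$ indices $i$ satisfy
\[ |Z\cap A_i|\le\frac{4K}b\le\frac{\ln d}{25}. \]
For such an $i$, the number of nonzero vectors $y$ orthogonal to the labels of all vertices of $Z\cap A_i$ is at least
\[ 2^{r-|Z\cap A_i|}-1\ge\tfrac14d^{24/25}-1. \]
This gives $\Omega(d^{49/25})$ vertices $u_{i,y}$ in all. By Claim~\ref{claim:spoilt}, one of them is not spoilt. That vertex is coloured $\alpha$ and has no neighbour in $Z$, so all its $d$ neighbours are coloured $\alpha$ too. Hence the colouring is not $(d-1)$-improper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=4$ for acyclic colourings and $m=3$ for star colourings. In either case a $t$-improper colouring of the given kind is acyclic and $(d-1)$-improper, so Propositions~\ref{prop:linear} and~\ref{prop:log} both apply. The larger of their two bounds is at least
\[ \frac{10^{-8}}2\Big(\min\{d(d-t),f_m(d)\}+d\ln d\Big)\ge10^{-9}\min\{d(d-t+\ln d),f_m(d)\}.\qedhere \]
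\end{proof}

As frugal colourings are improper colourings with the same parameter, Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} also determine the parameters of~\cite{KM} for $t$ close to $d$.

\begin{cor}\label{cor:frugal}
If $1\le d-t\le(d/\ln d)^{1/3}$, then $\chi_a^t(d)$ and $\varphi_a^t(d)$ are both $\Theta(d(d-t+\ln d))$. The same holds for $\chi_s^t(d)$ and $\varphi_s^t(d)$ if $1\le d-t\le(d/\ln d)^{1/2}$.
\end{cor}

\subsection{Dominating colourings of irregular graphs}

A dominating colouring constrains vertices of small degree as well, and their neighbourhoods are harder for $Z$ to meet.

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Take $R$ with $H=C_4$. Choose a prime $k$ with $\sqrt d\le k\le2\sqrt d$, and put $\nu=k^2+k+1$ and $M=\floor{d/(2k+2)}$. Choose $\floor{n/(2\nu)}=\Omega(d)$ disjoint \emph{groups} of $2\nu$ vertices in $A$. In each group, assign the vertices to the points of a projective plane of order $k$, two to each point. For each line of that plane, add $M$ new vertices adjacent to the $2k+2$ vertices assigned to its points.

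A vertex of $A$ gains at most $M(k+1)\le d/2$ neighbours. The resulting graph is therefore bipartite, with all degrees between $1$ and $d$.

Suppose that it has an acyclic dominating $K$-colouring with $K\le10^{-6}f_4(d)$. Since $|Z|=O(d^{4/3})$, some group contains $O(d^{1/3})$ vertices of $Z$, and hence at most $k/2$. In its plane, at least $\nu-(k+1)k/2\ge k^2/2$ lines avoid the points of these vertices. So at least $Mk^2/2=\Omega(d^{3/2})$ new vertices attached to this group have all their neighbours coloured $\alpha$. None of them is coloured $\alpha$, because the colouring is dominating.

There are more than $K$ such vertices, so two of them have the same colour. Their lines share a point, so they have two common neighbours coloured $\alpha$. This is an alternating $C_4$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Theorem~\ref{thm:main} locates the point at which a defect starts to help. For fixed $0\le\sigma\le1$ and $d-t=d^{\sigma+o(1)}$, it gives
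\[ \chi_a^t(d)=d^{\min\{1+\sigma,\,4/3\}+o(1)}\qquad\text{and}\qquad\chi_s^t(d)=d^{\min\{1+\sigma,\,3/2\}+o(1)}. \]
The logarithmic loss for large $d-t$ comes from Lemma~\ref{lem:core} alone. It might be possible to compare the improper and proper parameters without determining either.

\begin{question}
Is $\chi_a^t(d)=\Theta(\chi_a^0(d))$ whenever $d-t\ge d^{1/3}$?
\end{question}

We made no attempt to optimise our constants.

\begin{question}
Does $\chi_a^{d-1}(d)/(d\ln d)$ converge, and if so, to what?
\end{question}

Finally, Lemma~\ref{lem:planes} relies on the presence of many cycles of length four.

\begin{question}
What is the order of the largest acyclic dominating number of a $d$-regular graph with no cycle of length four?
\end{question}

\end{document}
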